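\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{observation}[equation]{Observation}
\newtheorem{definition}[equation]{Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Ii}{\mathcal{I}}
\newcommand{\fail}{\mathsf{Fail}}
\DeclareMathOperator{\rank}{rank}

\title{An Improved Lower Bound for Perfect 4-Hash Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study perfect $4$-hash codes: codes over four symbols in which any four codewords take four different values in some coordinate. Their optimal rate $R_4$ is the zero-error capacity of Elias's $4/3$ channel with lists of size three. Random coding gives $R_4\ge 0.0473$. The best previous bound we know of is $R_4\ge 0.049586$, due to Xing and Yuan~\cite{XY}, who concatenate with the $[5,2]$ MDS code over $\F_4$.

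We prove that $R_4\ge \frac1{27}\log_2\frac{16384}{6319}>0.0509$, and that this rate is attained by $\F_2$-linear codes. The proof expresses the performance of an additive inner code through the zero sets of its codewords. It then evaluates this expression exactly for a code with $32$ words that comes from a maximum partial line spread of $\mathrm{PG}(4,2)$.
\end{abstract}

\section{Introduction}

Suppose a sender has an alphabet of four symbols, and the channel replaces each transmitted symbol by one of the other three, chosen adversarially. The receiver thus learns one value that each symbol did \emph{not} take. Any three codewords can produce the same output, so the most the receiver can hope for is a list of three candidates that is certain to contain the transmitted word. Such a list always exists exactly when every four codewords have a coordinate in which they are pairwise distinct. A code with this property is called a \emph{perfect $4$-hash code}.

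The sender wants as many codewords as possible. Let $M_q(n)$ be the largest size of a code in $[q]^n$ in which every $q$ codewords are pairwise distinct in some coordinate, and let
\[
R_q:=\limsup_{n\to\infty}\frac{\log_2 M_q(n)}{n}.
\]
Elias~\cite{Elias} introduced the channel above. The same quantity governs the size of perfect hash families, as studied by Fredman and Koml\'os~\cite{FK}. Its value is unknown for every $q\ge3$.

The case $q=4$ has long been a test case for upper bounds~\cite{FK,Arikan,DGR}, while lower bounds have moved very little. The random coding bound $R_4\ge\frac13\log_2\frac{32}{29}\approx0.04734$ stood for over thirty years, until Xing and Yuan~\cite{XY} raised it to $0.049586$. Our main result improves on their bound. We identify the alphabet with $\F_2^2$, and call a code \emph{additive} if it is an $\F_2$-subspace.

\begin{theorem}\label{thm:main}
Let $\rho:=\frac1{27}\log_2\frac{16384}{6319}=0.050908\ldots$. For every $n$, there is an additive perfect $4$-hash code of length $n$ with at least $2^{\rho n-3}$ codewords. In particular, $R_4\ge\rho$.
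\end{theorem}

Theorem~\ref{thm:main} falls short of determining $R_4$, and a large gap to the upper bounds remains. It increases the known advantage over random coding by more than half, and its proof needs no computer search.

\subsection{Context and Technical Highlights}

Our starting point is the concatenation scheme of~\cite{XY}. One fixes a short \emph{inner code}, which need not be a perfect hash code, and builds long codewords from random inner codewords. The resulting rate depends only on the length of the inner code and on the probability that four random inner codewords are not separated. The difficulty is to find an inner code for which this probability is small. For the $[5,2]$ MDS code, \cite{XY} obtain it by computer enumeration.

We first give a formula for this probability that is valid for every additive inner code. Four distinct elements of $\F_2^2$ sum to zero, so four codewords can only be separated at the zeros of their sum. That sum is itself a codeword. The formula shows that a good inner code should have two features: its nonzero words should all have about the same number of zeros, and the coordinates in each zero set should be close to independent.

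The formula also suggests where to look. Among the quaternary simplex codes, the one with $16$ words spends too many of its zeros on the zero word, while the one with $64$ words has highly dependent zero sets. An additive code can have $32$ words, which is impossible for an $\F_4$-linear code, and this intermediate size does better than both.

Finally, the same formula bounds what the method can achieve. No additive inner code certifies a rate above $\frac1{12}\log_2\frac85\approx0.0565$.

\subsection{Related Work}

Fredman and Koml\'os~\cite{FK} prove that $\frac1{q-1}\log_2\frac{1}{1-q!/q^q}\le R_q\le q!/q^{q-1}$. For $q=4$ the upper bound is $3/8$. Arikan~\cite{Arikan} lowered it to $0.3512$, and Dalai, Guruswami and Radhakrishnan~\cite{DGR} to $6/19$.

K\"orner and Marton~\cite{KM} were the first to beat random coding. They treated $q=3$ by concatenating with the tetracode, and asked whether random coding can be beaten for other $q$. Xing and Yuan~\cite{XY} introduced inner codes that separate only some of their $q$-subsets, and obtained improvements for $4\le q\le15$ and for all large $q$. Li and Shi~\cite{LS} show that random coding is sharp only for $q=2$. For $q=3$, the trifference problem, the K\"orner--Marton rate has recently been improved several times~\cite{YZ,BK,PM}.

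The inner code we use is classical. It is an orthogonal array with $32$ runs, $9$ factors, $4$ levels and strength $2$, of the type constructed by Bose and Bush~\cite{BB}. Dually, it is a partial line spread of $\mathrm{PG}(4,2)$ of the maximum size $9$~\cite{Beu}. Our contribution is the analysis that singles it out for perfect hashing.

\subsection{Summary and Roadmap}

Section~\ref{sec:prelim} fixes notation and defines the failure probability of an inner code. Section~\ref{sec:connect} converts failure probabilities into rates and recovers the two earlier lower bounds. Section~\ref{sec:proof} proves Theorem~\ref{thm:main} and then the limitation of the method. Section~\ref{sec:conclusion} lists open questions.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Basic Notation.}
Logarithms are base $2$, and $\Sigma$ denotes a two-dimensional vector space over $\F_2$. Dimension and linear independence are always over $\F_2$. For $a,b\in\Sigma$, we set $\det(a,b)=1$ if $a$ and $b$ are linearly independent, and $\det(a,b)=0$ otherwise. This is a nondegenerate alternating bilinear form. It equals $1$ on $6$ of the $16$ pairs. The \emph{zero set} of a word $s\in\Sigma^m$ is $Z(s):=\{i: s_i=0\}$.

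\paragraph{Separation.}
A coordinate $i$ \emph{separates} four words $x,y,z,w$ if $x_i,y_i,z_i,w_i$ are pairwise distinct.

\begin{observation}\label{obs:sep}
Let $u=x+y$, $v=x+z$ and $s=x+y+z+w$. Coordinate $i$ separates $x,y,z,w$ if and only if $\det(u_i,v_i)=1$ and $s_i=0$.
\end{observation}
\begin{proof}
The symbols $x_i,y_i,z_i$ are pairwise distinct if and only if $u_i$ and $v_i$ are nonzero and distinct, that is, linearly independent. The four elements of $\Sigma$ sum to zero, so in that case the remaining element is $x_i+y_i+z_i$.
\end{proof}

\subsection{Approach to Bound the Failure Probability}

\begin{definition}[Failure Probability]
Let $\Ii\subseteq\Sigma^m$ be an additive code. Define $\fail(\Ii)$ to be the probability that no coordinate separates four independent, uniformly random words of $\Ii$. For a set $Z$ of coordinates, define
\[
g_\Ii(Z):=\Pr_{u,v\in\Ii}\big[\det(u_i,v_i)=0\text{ for all }i\in Z\big],
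\]
where $u$ and $v$ are independent and uniform.
\end{definition}

The next lemma is the formula promised in the introduction.

\begin{lemma}\label{lem:formula}
For every additive code $\Ii$,
\begin{equation}\label{eq:fail}
\fail(\Ii)=\frac1{|\Ii|}\sum_{s\in\Ii}g_\Ii(Z(s)).
\end{equation}
Moreover, let $\omega_S$ be the bilinear form $\omega_S(u,v)=\sum_{i\in S}\det(u_i,v_i)$ on $\Ii$. Then for every $Z$,
\begin{equation}\label{eq:g}
g_\Ii(Z)=2^{-|Z|}\sum_{S\subseteq Z}2^{-\rank\omega_S}.
\end{equation}
\end{lemma}
\begin{proof}
The map $(x,y,z,w)\mapsto(u,v,s)$ of Observation~\ref{obs:sep} is a linear surjection from $\Ii^4$ onto $\Ii^3$. Hence $u,v,s$ are independent and uniform. Conditioning on $s$ gives~\eqref{eq:fail}.

For~\eqref{eq:g}, write the indicator of the event defining $g_\Ii(Z)$ as
\[
\prod_{i\in Z}\frac{1+(-1)^{\det(u_i,v_i)}}{2}=2^{-|Z|}\sum_{S\subseteq Z}(-1)^{\omega_S(u,v)}.
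\]
For fixed $u$, the average of $(-1)^{\omega_S(u,v)}$ over $v$ is $1$ if $\omega_S(u,\cdot)\equiv0$, and is $0$ otherwise. The first case occurs for a $2^{-\rank\omega_S}$ fraction of all $u$.
\end{proof}

The term $s=0$ of~\eqref{eq:fail} can often be computed by counting zeros.

\begin{observation}\label{obs:zero}
Let $\Ii\subseteq\Sigma^m$ have dimension $d$. Suppose that all linearly independent $u,v\in\Ii$ satisfy $|Z(u)|+|Z(v)|+|Z(u+v)|<m$. Then $g_\Ii(Z(0))=(3\cdot2^d-2)/4^d$.
\end{observation}
\begin{proof}
We have $\det(u_i,v_i)=0$ exactly when $i\in Z(u)\cup Z(v)\cup Z(u+v)$. By hypothesis, this holds for all $i$ if and only if $u$ and $v$ are linearly dependent. There are $3\cdot2^d-2$ dependent pairs.
\end{proof}

\section{Connecting Perfect Hashing to $\fail(\Ii)$}\label{sec:connect}

Xing and Yuan~\cite{XY} show that an inner code $\Ii$ of length $m$ yields $R_4\ge\frac1{3m}\log\frac1{\fail(\Ii)}$, by sampling codewords and deleting some of them. When $\Ii$ is additive, the standard union bound for random linear maps gives the same rate with an additive code. We include the proof.

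\begin{proposition}\label{prop:concat}
Let $\Ii\subseteq\Sigma^m$ be an additive code. Let $N\ge1$ and $K\ge2$ be integers with
\[
3K\le N\log\frac1{\fail(\Ii)}-2.
\]
Then there is an additive perfect $4$-hash code of length $mN$ and dimension $K$.
\end{proposition}
\begin{proof}
Write $f=\fail(\Ii)$ and $f_0=g_\Ii(Z(0))$. The function $g_\Ii$ is non-increasing under inclusion, and $Z(0)$ contains every coordinate. So~\eqref{eq:fail} gives $f_0\le f$.

Choose a linear map $L:\F_2^K\to\Ii^N$ uniformly at random. Given four distinct messages $a,b,c,e\in\F_2^K$, put $u=a+b$, $v=a+c$ and $s=a+b+c+e$. By Observation~\ref{obs:sep}, whether the images of the four messages are separated depends only on $L(u)$, $L(v)$ and $L(s)$.

The vectors $u$ and $v$ are linearly independent. The equalities $s=u$, $s=v$ and $s=u+v$ would give $e=c$, $e=b$ and $e=a$, respectively. Only two cases remain:
\begin{itemize}
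\item The vectors $u,v,s$ are linearly independent. Their images are then independent and uniform in $\Ii^N$, so no coordinate separates with probability $f^N$. There are at most $2^{3K}$ such triples.
\item We have $s=0$. The images of $u$ and $v$ are independent and uniform, so no coordinate separates with probability $f_0^N$. There are at most $2^{2K}$ such triples.
\end{itemize}
The probability that some quadruple is not separated is thus at most $2^{3K}f^N+2^{2K}f_0^N\le\frac12$. Fix an $L$ for which every quadruple is separated. Since $K\ge2$, any two messages lie in a common quadruple, so $L$ is injective. Its image is the required code.
\end{proof}

Both earlier lower bounds on $R_4$ are instances of Proposition~\ref{prop:concat}. We rederive them for comparison.

\begin{theorem}[\cite{FK,XY}]\label{thm:prior}
The following hold.
\begin{enumerate}
\item $\fail(\Sigma)=29/32$. Hence $R_4\ge\frac13\log\frac{32}{29}\approx0.04734$.
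\item The $[5,2]$ MDS code over $\F_4$ has failure probability $1223/2048$. Hence $R_4\ge\frac1{15}\log\frac{2048}{1223}\approx0.049586$.
\end{enumerate}
\end{theorem}
\begin{proof}
The first item is $1-4!/4^4=29/32$. For the second, each of the $15$ nonzero words has exactly one zero, and contributes $5/8$ to the sum in~\eqref{eq:fail}. By Observation~\ref{obs:zero}, the zero word contributes $46/256$. The failure probability is therefore $\frac1{16}\left(15\cdot\frac58+\frac{46}{256}\right)=\frac{1223}{2048}$.
\end{proof}

\section{Proof of Main Result}\label{sec:proof}

\subsection{Overview of the Proof}

If the coordinates in $Z$ are independent and uniform, then $g_\Ii(Z)=(5/8)^{|Z|}$. If every coordinate is uniform, then $|Z(s)|$ has mean $m/4$. So~\eqref{eq:fail} behaves like the average of a convex function of a quantity whose mean is fixed, and we want that quantity to be concentrated.

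\subsubsection{Getting the Previous Bound}

For the full space $\Sigma^m$, the number of zeros is binomial, and we get the random coding bound. The $[5,2]$ code removes this fluctuation among its nonzero words, all of which have one zero. However, its zero word holds $5$ of the $20$ zeros in the code. These are used poorly, because the zero word carries only $1/16$ of the weight in~\eqref{eq:fail}.

\subsubsection{Getting a Better Bound}

A larger code gives the zero word a smaller share of the zeros. The next constant-weight candidate is the $[21,3]$ simplex code over $\F_4$, whose nonzero words have five zeros each. But those five coordinates carry a copy of the $[5,2]$ code. Each nonzero word therefore contributes $46/256$, almost twice the independent value $(5/8)^5$.

We use a code in between, with $32$ words and length $9$, in which any two coordinates are independent. Of its $31$ nonzero words, $24$ have exactly two zeros,and so contribute exactly the independent value. The other seven have one or three zeros. The zero word holds only $9$ of the $72$ zeros.

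\subsection{A Key Theorem}

\begin{theorem}\label{thm:key}
There is an additive code $\Ii\subseteq\Sigma^9$ with $\fail(\Ii)=6319/16384$.
\end{theorem}

We first deduce Theorem~\ref{thm:main} from it.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The code of Theorem~\ref{thm:key} has $\log(1/\fail(\Ii))=27\rho$. Put $N=\lfloor n/9\rfloor$ and $K=\lfloor 9\rho N-2/3\rfloor$. Since $9N\ge n-8$,
\[
K\ge\rho n-8\rho-\frac53\ge\rho n-3.
\]
If $K\le1$, then any additive code with two words suffices. Otherwise, Proposition~\ref{prop:concat} gives an additive perfect $4$-hash code of length $9N$ and dimension $K$. Padding with zeros brings its length to $n$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:key}}

Take $\Sigma=\F_8/\F_2$, the quotient of the additive group of $\F_8$ by $\{0,1\}$, and let $\pi:\F_8\to\Sigma$ be the quotient map. Index the nine coordinates by $\F_8\cup\{\infty\}$. For $(\alpha,\beta)\in\F_8\times\Sigma$, define a word $c=c(\alpha,\beta)$ by
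\[
c_\lambda=\pi(\lambda\alpha)+\beta\quad(\lambda\in\F_8),\qquad c_\infty=\pi(\alpha).
\]
The map $(\alpha,\beta)\mapsto c(\alpha,\beta)$ is linear. Let $\Ii$ be its image.

\begin{lemma}\label{lem:zeros}
Let $(\alpha,\beta)\ne(0,0)$. The zero set of $c(\alpha,\beta)$ is as follows.
\begin{enumerate}
\item If $\alpha=0$ ($3$ words), it is $\{\infty\}$.
\item If $\alpha\notin\{0,1\}$ ($24$ words), it consists of two elements of $\F_8$.
\item If $\alpha=1$ ($4$ words), it is $\{\lambda,\lambda+1,\infty\}$, where $\pi(\lambda)=\beta$.
\end{enumerate}
In particular, $\Ii$ has dimension $5$.
\end{lemma}
\begin{proof}
We have $c_\infty=0$ exactly when $\alpha\in\{0,1\}$. If $\alpha=0$, then $c_\lambda=\beta\ne0$ for all $\lambda\in\F_8$. If $\alpha\ne0$, then $\lambda\mapsto\lambda\alpha$ is a bijection and $\pi$ is two-to-one, so exactly two values of $\lambda$ satisfy $\pi(\lambda\alpha)=\beta$. When $\alpha=1$, these two values differ by $1$.
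\end{proof}

\begin{lemma}\label{lem:pairs}
For a uniformly random word of $\Ii$, any two distinct coordinates are jointly uniform on $\Sigma^2$.
\end{lemma}
\begin{proof}
By linearity, it suffices to show that each projection onto two coordinates is onto. Let $\lambda,\mu\in\F_8$ be distinct. The sum $c_\lambda+c_\mu=\pi((\lambda+\mu)\alpha)$ can be given any value by choosing $\alpha$, and then $c_\lambda$ can be given any value by choosing $\beta$. Likewise, $c_\infty$ can be given any value by choosing $\alpha$, and then $c_\lambda$ by choosing $\beta$.
\end{proof}

Lemma~\ref{lem:pairs} determines $g_\Ii$ on zero sets of size one and two. Next we treat the zero sets of size three.

\begin{lemma}\label{lem:triples}
For every $\lambda\in\F_8$, we have $g_\Ii(\{\lambda,\lambda+1,\infty\})=1/4$.
\end{lemma}
\begin{proof}
Put $\mu=\lambda+1$. Every $c\in\Ii$ satisfies $c_\infty=c_\lambda+c_\mu$. We compute the ranks that appear in~\eqref{eq:g}. By Lemma~\ref{lem:pairs}, $\omega_S$ has rank $2|S|$ whenever $|S|\le2$. For $S=\{\lambda,\mu,\infty\}$, bilinearity gives
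\begin{align*}
\omega_S(u,v)&=\det(u_\lambda,v_\lambda)+\det(u_\mu,v_\mu)+\det(u_\lambda+u_\mu,v_\lambda+v_\mu)\\
&=\det(u_\lambda,v_\mu)+\det(u_\mu,v_\lambda).
\end{align*}
This is a nondegenerate form on $\Sigma^2$, composed with the projection onto the coordinates $\lambda$ and $\mu$. That projection is onto, so the rank is $4$. Therefore
\[
g_\Ii(\{\lambda,\mu,\infty\})=\frac18\left(1+\frac34+\frac3{16}+\frac1{16}\right)=\frac14.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:key}]
It remains to handle $s=0$. Let $u,v\in\Ii$ be linearly independent. By Lemma~\ref{lem:zeros}, each of $u$, $v$ and $u+v$ has at most three zeros, and has exactly three only if its parameter $\alpha$ equals $1$. The three parameters sum to zero, so they do not all equal $1$. The three words thus have at most $8$ zeros in total. Observation~\ref{obs:zero} then gives $g_\Ii(Z(0))=94/1024$.

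The terms of~\eqref{eq:fail} are now all known:
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{l|cccc}
$|Z(s)|$ & $1$ & $2$ & $3$ & $9$\\ \hline
number of words $s$ & $3$ & $24$ & $4$ & $1$\\
$g_\Ii(Z(s))$ & $5/8$ & $25/64$ & $1/4$ & $94/1024$
\end{tabular}
\end{center}
Adding them up,
\[
\fail(\Ii)=\frac1{32}\left(\frac{15}8+\frac{75}8+1+\frac{94}{1024}\right)=\frac{12638}{32768}=\frac{6319}{16384}.\qedhere
\]
\end{proof}

\subsection{Limitations of Our Approach}

The overview treated independent coordinates and perfectly concentrated zero sets as the ideal case. We now confirm that no additive code does better than this ideal.

\begin{proposition}\label{prop:limit}
Every additive code $\Ii\subseteq\Sigma^m$ satisfies $\fail(\Ii)\ge(5/8)^{m/4}$. Consequently, Proposition~\ref{prop:concat} cannot give a rate above $\frac1{12}\log\frac85\approx0.0565$.
\end{proposition}
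\begin{proof}
A coordinate in which $\Ii$ misses a symbol never separates four words. Deleting such a coordinate preserves $\fail(\Ii)$ and only strengthens the claim. So we may assume that every coordinate is uniform, and hence that $\E_{s\in\Ii}|Z(s)|=m/4$.

Rank is subadditive, so $\rank\omega_S\le2|S|$. By~\eqref{eq:g},
\[
g_\Ii(Z)\ge2^{-|Z|}\sum_{S\subseteq Z}4^{-|S|}=\left(\frac58\right)^{|Z|}.
\]
Equation~\eqref{eq:fail} and Jensen's inequality now give
\[
\fail(\Ii)\ge\E_{s\in\Ii}\left[(5/8)^{|Z(s)|}\right]\ge(5/8)^{m/4}.\qedhere
\]
\end{proof}

\section{Conclusion}\label{sec:conclusion}

We have raised the lower bound on the rate of perfect $4$-hash codes from $0.049586$ to $0.0509$, using an additive inner code whose zero sets are small and of nearly equal size. Several questions remain:
\begin{itemize}
\item Which additive inner code is best? By Theorem~\ref{thm:key} and Proposition~\ref{prop:limit}, the supremum of the rates they give lies between $0.0509$ and $0.0566$.
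\item Can a nonlinear inner code exceed the bound of Proposition~\ref{prop:limit}?
\item What is the optimal rate of additive perfect $4$-hash codes? Is it strictly smaller than $R_4$?
\end{itemize}
The main problem is still to determine $R_4$, for which the known upper bounds are about six times the bound proved here.

\end{document}
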